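\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Information Content of Navier--Stokes Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soap film experiments indicate that the spatial entropy density $h$ of a velocity record falls logarithmically with the Reynolds number. We derive such a law from the randomly stirred Navier--Stokes equations in two and three dimensions. If the record is sampled at the dissipation scale and cut into slices of $\epsilon$ times the rms velocity, then $h=-\frac12\log Re_\lambda+\log(1/\epsilon)+O(1)$ up to a Taylor--Reynolds number $Re_\lambda\sim\epsilon^{-2}$. Beyond this point $h$, averaged over the placement of the slices, decays as $Re_\lambda^{-1/2}$ within a logarithmic factor. A fixed fraction of the stirring, however small, must act at the sampling scale. No closure, Gaussian velocity statistics or scaling hypothesis is assumed. If the sample spacing is instead a fixed fraction of the box, anomalous dissipation limits the total decrease of $h$.
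\end{abstract}

\maketitle

\section{Introduction}

A row of velocity measurements can be stored as a string of symbols. The entropy density $h$ is the storage needed per symbol once every correlation has been exploited \cite{cover}. Cerbus and Goldburg measured $h$ in a turbulent soap film and found $h\propto-\log Re+\mathrm{const}$, where $Re$ is the Reynolds number \cite{cg,cg2}. They expected the same decrease in three dimensions. Since $h$ cannot be negative, the law must eventually give way to another one. Its slope, its range and its relation to the equations of motion were left open.

The theory of quantized signals is well developed for Gaussian processes \cite{gaspard,marco,magland}. For turbulence, the closest result is that of Granero-Belinch\'on {\it et al.} \cite{granero}. They found that the differential entropy rate varies logarithmically with the sample spacing, and derived this for Gaussian models. Multifractal arguments predict the dependence of the entropy on the resolution \cite{abel}, and simulations give the $Re$ dependence of one-point entropies of the velocity gradient \cite{sarkar}. In these studies the velocity statistics are either assumed or measured.

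An upper bound on $h$ follows from the size of the velocity increments. A lower bound is harder, because it must exclude hidden correlations among arbitrarily many points. For the randomly stirred Navier--Stokes equations, finitely many Fourier modes are known to have a joint density \cite{mattingly,debussche}. Those results are not uniform in $Re$ or in the number of modes. Dimension-free estimates exist for stationary diffusions \cite{br,bss}, but they involve the full drift. In turbulence the drift contains the sweeping of small eddies by large ones, which grows with $Re$.

The present work has two aims. The first is a lower bound on the entropy that is proportional to the length of the record and unaffected by sweeping. The second is to deduce the law
\begin{equation}
h=-\tfrac12\log Re_\lambda+\log(1/\epsilon)+O(1)
\label{law}
\end{equation}
and to find where it ends. Here $Re_\lambda$ is the Taylor--Reynolds number and $\epsilon$ is the partition size in units of the rms velocity. The result covers weak solutions, so the regularity problem in three dimensions plays no role. It does require some noise at the sampling scale, and it can fail without it. The precise statements are in Sec.~\ref{turb}.

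The proof compares the flow with a Gaussian over a short time, an idea of Fournier and Printems \cite{fournier} that was brought to fluids by Debussche and Romito \cite{debussche}. Sweeping is removed by following the flow \cite{belinicher}, here along a smoothed velocity as in Ref.~\cite{vasseur}. A difficulty then appears: the fluid elements that end up at the probes are selected by the noise itself. The main step is to show that naming these elements takes very little information per probe.

\section{Entropy and Entropy Bounds}

The entropy of a discrete variable is $H=-\sum_ip_i\log p_i$, in nats. The records considered here consist of $N$ symbols running once around a periodic box, and
\begin{equation}
h=H(s_0,\dots,s_{N-1})/N .
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the dimension $d$.

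Entropy is at most the cross entropy with any trial distribution. For an integer $Z$ with $\E|Z|\le m$, weights proportional to $[m/(1+m)]^{|z|}$ give
\begin{equation}
H(Z)\le g(m)\equiv\log(1+2m)+m\log(1+1/m).
\label{g}
\end{equation}
The function $g$ is increasing and concave, and $g(m)\le3\sqrt m$. For $Z\in\mathbb Z^d$ with $\E\log(1+|Z|)\le m$, use weight $1$ at the origin and $m(1+|z|)^{-d-1}$ elsewhere. Since $\Pr(Z\ne0)\le m/\log2$, this gives
\begin{equation}
H(Z)\le C(m+\sqrt m).
\label{logmom}
\end{equation}
Rounding will often be done with an offset $o$ that is uniform on $[0,1)$, for which
\begin{equation}
\E_o\big|\lfloor z+o\rfloor-\lfloor z'+o\rfloor\big|=|z-z'|.
\label{dither}
\end{equation}

Lower bounds will come from blurring. Let $Y\in\mathbb R^n$ be a random vector with finite variance and $\Xi$ an independent standard Gaussian vector. Write $S(a)$ for the differential entropy of $Y+a\Xi$. If $S(2a)-S(a)$ is small, the distribution of $Y$ has little structure at resolution $a$.

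{\it Comparison inequality.} Let $\mathcal G$ be a $\sigma$-field and $Z$ a discrete random variable. For each value $z$, let $G^z\in\mathbb R^n$ be Gaussian given $\mathcal G$, with any mean and with covariance $\Sigma_z$. The label $Z$ may depend on these vectors in any way. If $\E|Y_j-G^Z_j|\le\zeta$ for all $j$, then
\begin{multline}
S(2a)-S(a)\le2H(Z)+7n(\zeta/a)^{2/5}\\
+3a^2\,\E\,\mathrm{tr}\,(\Sigma_Z+a^2)^{-1}.
\label{compare}
\end{multline}
The first term is the price of choosing the Gaussian after seeing it. Similar terms occur in adaptive data analysis \cite{russo}.

To prove Eq.~(\ref{compare}), add an independent uniform offset $o$ to $\mathcal G$. For $b>0$ put $Z'_j=\lfloor(Y_j-G^Z_j)/b+o\rfloor$. Then $Y=G^Z+bZ'+r$ with $|r_j|\le b$. Equations (\ref{g}) and (\ref{dither}) give $H(Z')\le3n\sqrt{\zeta/b}$.

Let $O=Y+a\Xi+\sqrt3\,a\Xi'$, where $\Xi'$ is another independent standard Gaussian vector. In terms of mutual information,
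\[
S(2a)-S(a)=I(\Xi';O)\le I(\Xi';O\,|\,\mathcal G,Z,Z').
\]
Let $p$ be the density of $O$ given $\mathcal G$, $\Xi'$ and $(Z,Z')=(z,z')$. Let $p_0$ be the Gaussian density of $G^z+bz'+a\Xi$ given $\mathcal G$ alone, and let $p_1$ be its translate by $\sqrt3\,a\Xi'$. Since $p_0$ does not involve $\Xi'$, the last mutual information is at most the mean relative entropy $\E\,\KL(p\|p_0)$. Jensen's inequality gives
\begin{align*}
\KL(p\|p_0)&=2\KL(p\|p_1)+\int p\log\frac{p_1^2}{p\,p_0}\\
&\le2\KL(p\|p_1)+\log\int\frac{p_1^2}{p_0}.
\end{align*}
The last term equals $3a^2\,\Xi'\cdot(\Sigma_z+a^2)^{-1}\Xi'$, and its mean is the trace in Eq.~(\ref{compare}).

Conditioning on $(z,z')$ multiplies the law of $G^z$ by a density no larger than $1/\Pr(z,z'|\mathcal G)$. Given $G^z$ as well, $r+a\Xi$ is a mixture of Gaussians whose centers satisfy $|r|^2\le nb^2$. The chain rule, convexity and data processing therefore yield
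\[
\KL(p\|p_1)\le-\log\Pr(z,z'|\mathcal G)+nb^2/(2a^2).
\]
Hence $2\E\,\KL(p\|p_1)\le2H(Z)+6n\sqrt{\zeta/b}+nb^2/a^2$. The choice $b=a(\zeta/a)^{1/5}$ completes the proof.

The inequality will be summed over resolutions. Suppose that, for some $a_*$,
\begin{equation}
S(2a)-S(a)\le Cn(a/a_*)^{1/10}\quad\text{for }a\le a_*/8 .
\label{summable}
\end{equation}
If a string of symbols $s$ determines every $Y_j$ to within $C\ell$, then
\begin{equation}
H(s)\ge n\,[\log(a_*/\ell)-C].
\label{lower}
\end{equation}
This is trivial for $\ell>a_*/8$. Otherwise, double $\ell$ until it first exceeds $a_*/8$. Since $S(a)\ge n\log a$ always, summing the geometric series in Eq.~(\ref{summable}) gives $S(\ell)\ge n(\log a_*-C)$. On the other hand, given $s$, each component of $Y+\ell\Xi$ has variance at most $C\ell^2$. Thus $S(\ell)\le H(s)+n\log(C\ell)$, and Eq.~(\ref{lower}) follows.

\section{Results}

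\subsection{Fixed Probes}

The method is first applied in the laboratory frame, where it is simplest. Consider an incompressible fluid in a periodic box of side $w$, in $d=2$ or $3$ dimensions:
\begin{equation}
du+\big[\Pi\,\nabla\!\cdot\!(u\otimes u)-\nu\nabla^2u\big]dt=f\,dt+dW .
\label{ns}
\end{equation}
Here $\Pi(q)=1-q\otimes q/|q|^2$ eliminates the pressure. The solenoidal force $f$ may be zero, steady, or dependent on $u$, as air drag is. All fields have zero spatial mean.

The stirring is $dW(x)=\int\mathcal K(x-x')\,\xi(dt,dx')$, where $\xi$ is a vector white noise in space and time and
\[
\mathcal K(r)=w^{-d}\sum_{q\ne0}R(|q|)\,\Pi(q)\,e^{iq\cdot r}.
\]
It injects the power $P_W=\frac{d-1}2w^{-d}\sum_{q\neq0}R^2$ per unit mass, which is assumed finite.

Write $\|\cdot\|$ for the rms over space and realizations, and put $u'=\|u\|$. A flow means any statistically stationary weak martingale solution $(u,f)$ of Eq.~(\ref{ns}) with $u'<\infty$. In particular, $u$ and $f$ do not anticipate the noise, and $u$ is weakly continuous in time. For $f=0$, Galerkin approximation produces such flows at every $\nu>0$ \cite{flandoli}. They inherit the energy inequality $\nu\|\nabla u\|^2\le P_W$.

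The probes have spacing $\Delta=w/N$ along the first axis $\ee$, with $N\ge4$. Each averages over a normalized Gaussian $\phi$ of width $\Delta$. Put $V=\phi*u$, and let $U=V_1$ be its longitudinal component. As in Ref.~\cite{cg}, the signal is divided by the rms velocity before it is sliced:
\begin{equation}
s_j=\Big\lfloor\frac{U(x_j)}{\epsilon u'}+o\Big\rfloor,\qquad x_j=x_0+j\Delta\ee .
\end{equation}
Here $0<\epsilon\le1$, and $o\in[0,1)$ locates the dividers. The starting point $x_0$ is uniform in the box and independent of the flow. For a homogeneous flow it could equally be fixed.

The stirring spectrum $R\ge0$ is taken to be continuously differentiable for $q>0$, with
\begin{equation}
\begin{aligned}
R+q|R'|&\le A\,q^{-d/2}&&\text{for all }q>0,\\
R&\ge\sigma\,q^{-d/2}&&\text{for }26\le q\Delta\le52,
\end{aligned}
\label{noise}
\end{equation}
and $\sigma>0$. Up to constants, $A^2$ bounds the power injected in any octave, and at least $\sigma^2$ is injected in one octave tied to the probe spacing. In the proofs the unit of length is chosen so that $\Delta=1$.

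The noise that drives $U$ has the vector kernel $k_0=\phi*\mathcal K_{1\cdot}$. For any points $z_j$ at mutual distances of at least $1/2$ in the periodic box, and any real $\lambda_j$,
\begin{equation}
\int\Big|\sum_j\lambda_jk_0(z_j-x)\Big|^2dx\ge c\,\sigma^2\sum_j\lambda_j^2 .
\label{ingham}
\end{equation}
This is an inequality of Ingham type, and the usual proof applies \cite{komornik}. The lowest Dirichlet eigenvalue of a ball of radius $1/4$ is at most $(4\pi)^2<13^2$. There is thus a smooth, real, even $\chi$ supported inside that ball for which $\Theta=(13^2+\nabla^2)(\chi*\chi)$ has $\Theta(0)>0$. The function $\Theta$ vanishes for $|r|\ge1/2$. Its transform $(13^2-|q|^2)\hat\chi^2$ is bounded, and is nonpositive for $|q|\ge13$.

Let $q_*$ have length $39$ and point along the second axis. On $|q-q_*|\le13$ one has $\Pi_{11}\ge8/9$, and the second line of Eq.~(\ref{noise}) applies. Therefore
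\[
|\hat k_0(q)|^2=\hat\phi^2R^2\Pi_{11}\ge c\,\sigma^2\,\hat\Theta(q-q_*)
\]
for every $q$. Multiply by $w^{-d}|\sum_j\lambda_je^{iq\cdot z_j}|^2$ and sum over $q$. By Poisson summation only the diagonal terms survive on the right, which proves Eq.~(\ref{ingham}).

One fact about kernels is also needed. Suppose a Fourier multiplier is a Schwartz function times a function that is homogeneous of degree $p>0$ and smooth away from the origin. Its kernel $\Gamma$ on $\mathbb R^d$ then obeys
\begin{equation}
|\Gamma(r)|\le C(1+|r|)^{-d-p}.
\label{decay}
\end{equation}
Indeed, a smooth dyadic piece at $|q|\sim2^i\le1$ contributes at most $C2^{i(d+p)}(1+2^i|r|)^{-d-p-1}$, and the remainder is a Schwartz function.

Now let $Y_j=U(t,x_j)$ and $n=N$. By Eq.~(\ref{decay}) with $p=1$, the drift of $U$ has mean absolute value at most $B=C(u'^2+\nu u')$. Compare $Y$ with its initial value plus the accumulated noise. Given $x_0$ and the history up to time $0$, this vector is Gaussian, with covariance at least $c\sigma^2t$ by Eq.~(\ref{ingham}). No label is needed, and $\zeta=Bt$.

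Put $a_*=\sigma^2/B$, $a=ya_*$ and $t=y^{3/2}\sigma^2/B^2$. The right side of Eq.~(\ref{compare}) is then at most $Cn(y^{1/5}+y^{1/2})$. Equation (\ref{lower}) with $\ell=\epsilon u'$ gives, in ordinary units,
\begin{equation}
h\ge\log\frac{\sigma^2\Delta}{\epsilon u'^3}-\log\Big(1+\frac\nu{u'\Delta}\Big)-C .
\label{euler}
\end{equation}
This bound will be useful when $\Delta$ is comparable to $w$. At the dissipation scale it gives the slope $-3/2$ in place of the $-1/2$ of Eq.~(\ref{law}). The loss is caused by sweeping.

\subsection{Moving Probes}

To remove this loss, $u'$ must be replaced by a velocity increment. Let $\delta>0$ and $F$ be any numbers such that
\[
\|u(\cdot+r)-u\|\le\delta,\qquad\|f(\cdot+r)-f\|\le F
\]
for all $|r|\le\Delta$. Define a rate $\gamma$ and a relative noise strength $\theta\le1$ by
\begin{equation}
\gamma=\frac\delta\Delta+\frac\nu{\Delta^2}+\frac F\delta+\frac{A^2}{\delta^2},\qquad\theta=\frac{\sigma^2}{\gamma\delta^2}.
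\label{theta}
\end{equation}
This subsection proves that, for slices of any width $\ell$ and any offset,
\begin{equation}
H(s_0,\dots,s_{N-1})\ge(N-2)\Big[\log\frac{\theta\delta}\ell-C\Big].
\label{key}
\end{equation}
Again set $\Delta=1$. The triangle inequality gives $\|u(\cdot+r)-u\|\le(1+|r|)\delta$ for all $r$, and likewise for $f$. It follows that $\|u-V\|$ and $\|\nabla V\|$ are at most $C\delta$.

{\it The drift.} Consider the second difference
\[
Y(x)=U(x+\ee)-2U(x)+U(x-\ee)=\psi*u_1(x),
\]
where $\hat\psi=-4\sin^2(q_1/2)\,\hat\phi$. The nonlinear term in the equation for $Y$ is $\Gamma_{il}*(u_iu_l)$, with $\hat\Gamma_{il}=\mathrm iq_l\Pi_{1i}\hat\psi$ and repeated indices summed. Since $\hat\psi$ is $q_1^2$ times a Schwartz function, Eq.~(\ref{decay}) holds with $p=3$.

Incompressibility gives $\Gamma_{il}*u_l=0$ and $\Gamma_{il}*u_i=\partial_lY$. Also $\int\Gamma=0$. With $\tilde u=u(x-r)-V(x)$, one obtains an identity of the type used in Ref.~\cite{cet}:
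\[
\Gamma_{il}*(u_iu_l)-V\cdot\nabla Y=\int\Gamma_{il}(r)\,\tilde u_i\tilde u_l\,dr .
\]
The mean absolute value of the right side is at most $C\delta^2\int(1+|r|)^{-d-1}dr\le C\delta^2$. The second difference was chosen to make this integral converge. Because $\int\psi=0$, the viscous and forcing terms are bounded by $C\nu\delta$ and $CF$. Hence
\begin{equation}
dY+V\cdot\nabla Y\,dt=D\,dt+\int k(x-x')\cdot\xi(dt,dx'),
\label{Yeq}
\end{equation}
where $k=\psi*\mathcal K_{1\cdot}$, and the mean of $|D|$ over space and realizations is at most $C\gamma\delta$.

Let $X_\tau\alpha$ be the position at time $\tau$ of a point that starts at $\alpha$ and moves with $V$. Since $V$ is smooth in space and solenoidal, $X_\tau$ is a volume-preserving diffeomorphism. It does not anticipate the noise. The paths are differentiable in time, so no It\^o correction arises along them, and
\begin{align}
Y(t,X_t\alpha)&=Y(0,\alpha)+\int_0^tD(\tau,X_\tau\alpha)\,d\tau+M(\alpha),\label{path}\\
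M(\alpha)&=\int_0^t\!\!\int k(X_\tau\alpha-x)\cdot\xi(d\tau,dx).\nonumber
\end{align}
Put $T=\gamma t$ and assume $T\le1$. Then $\delta\,t\le T$ and $A^2t\le\delta^2T$.

{\it The noise.} The field $M$ need not be Gaussian. Define instead
\[
G(\alpha)=\int_0^t\!\!\int k(\alpha-X_\tau^{-1}x)\cdot\xi(d\tau,dx).
\]
By volume preservation, the quadratic covariation of $G(\alpha)$ and $G(\alpha')$ is the nonrandom quantity
\begin{equation}
t\int k(\alpha-x)\cdot k(\alpha'-x)\,dx .
\label{cov}
\end{equation}
By L\'evy's characterization of Brownian motion, $G$ is therefore a Gaussian field with this covariance, independent of the history up to time $0$.

To compare $G$ with $M$, note first that
\begin{equation}
\int(1+|r|^2)\,|\nabla k(r)|^2dr\le CA^2,
\label{smooth}
\end{equation}
where the integral is over the box centered at the origin. To see this, use Eq.~(\ref{noise}). The function $q\otimes\hat k(q)$ is continuous at $q=0$, and both it and its gradient are bounded by $CA|q|^{2-d/2}e^{-|q|^2/4}$. In the box, $|r_i|\le(w/4)|e^{2\pi\mathrm ir_i/w}-1|$. By Parseval's identity this weight becomes a difference quotient in $q$, and Eq.~(\ref{smooth}) follows.

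The time derivative of $k(X_\tau\alpha-X_\tau\alpha')$ is
\[
[V(X_\tau\alpha)-V(X_\tau\alpha')]\cdot\nabla k(X_\tau\alpha-X_\tau\alpha').
\]
Square it, integrate over $\alpha'$, and average over $\alpha$ and realizations. By volume preservation the result is at most $\|\nabla V\|^2\int|r|^2|\nabla k|^2dr\le CA^2\delta^2$. In the same mean square norm, $k(X_\tau\alpha-X_\tau\alpha')$ is thus within $CA\delta\tau$ of $k(\alpha-\alpha')$. The It\^o isometry, with $x=X_\tau\alpha'$, now gives
\begin{equation}
\|M-G\|\le CA\delta\,t^{3/2}\le C\delta T .
\label{MG}
\end{equation}

{\it The labels.} Choose $\alpha_0$ uniformly in the box, independently of $(u,f,\xi)$. Working in $\mathbb R^d$, set
\[
x_0=X_t\alpha_0,\qquad x_j=x_0+j\ee,\qquad\alpha_j=X_t^{-1}x_j .
\]
Given the flow and the noise, $x_0$ is uniform modulo the box. The record taken at time $t$ therefore has the required distribution. Each $\alpha_j$, taken by itself, is also uniform and independent of the flow and the noise. The whole list of the $\alpha_j$, however, does depend on them.

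This list is now rounded to a precision $\rho\le1/8$. Let $\omega$ be an independent uniform point of $[0,1)^d$, and define markers
\[
\bar\alpha_j=j\ee+\rho\Big(\Big\lfloor\frac{\alpha_j-j\ee}\rho+\omega\Big\rfloor-\omega\Big).
\]
The error $\bar\alpha_j-\alpha_j$ is uniform on $(-\rho,0]^d$, independently of $\alpha_0$, the flow and the noise. Moreover
\[
\bar\alpha_j=\bar\alpha_{j-1}+\ee+\rho Z_j,\qquad Z_j\in\mathbb Z^d .
\]
Let $\mathcal G$ be generated by $\alpha_0$, $\omega$ and the history up to time $0$. The markers are determined by $\mathcal G$ and the label $Z=(Z_1,\dots,Z_{N-1})$.

Apply Eq.~(\ref{compare}) with $n=N-2$ and
\[
Y_j=Y(t,x_j),\qquad G^Z_j=Y(0,\bar\alpha_j)+G(\bar\alpha_j)
\]
for $1\le j\le n$. For each fixed value $z$, the vector $G^z$ is Gaussian given $\mathcal G$, as required.

By Eqs.~(\ref{path}) and (\ref{MG}), $Y_j$ differs from $Y(0,\alpha_j)+G(\alpha_j)$ by at most $C\delta T$ on average. Moving from $\alpha_j$ to $\bar\alpha_j$ changes the first term by at most $C\rho\|\nabla Y\|\le C\rho\delta$ on average. By Eqs.~(\ref{cov}) and (\ref{smooth}), it changes the second by at most $C\rho A\sqrt t\le C\rho\delta$. One may therefore take
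\begin{equation}
\zeta=C\delta(T+\rho).
\label{zeta}
\end{equation}

{\it The entropy of the label.} Rare events can separate neighboring points by a large distance. They are handled with the logarithmic estimate of Crippa and De Lellis \cite{crippa}. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla V|$. It satisfies $\|\mathcal M\|\le C\|\nabla V\|$ and
\[
|V(x)-V(x')|\le C|x-x'|\,[\mathcal M(x)+\mathcal M(x')],
\]
with constants independent of the box size \cite{crippa,stein}.

Put $r(\tau)=X_\tau\alpha_j-X_\tau\alpha_{j-1}$, so that $r(t)=\ee$. Since $|r|\le(\rho+|r-\ee|)/\rho$,
\[
\Big|\frac d{d\tau}\log\Big(1+\frac{|r-\ee|}\rho\Big)\Big|
\le\frac C\rho\sum_{i=j-1}^{j}\mathcal M(X_\tau\alpha_i).
\]
Integration gives $\E\log(1+|r(0)-\ee|/\rho)\le CT/\rho$. By Eq.~(\ref{dither}), the mean of $|Z_j|$ over $\omega$ is at most $\sqrt d\,|r(0)-\ee|/\rho$. Jensen's inequality then gives $\E\log(1+|Z_j|)\le CT/\rho$. For $T\le\rho$, Eq.~(\ref{logmom}) yields
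\begin{equation}
H(Z)\le Cn\sqrt{T/\rho},\qquad\Pr(Z_j\ne0)\le CT/\rho .
\label{HZ}
\end{equation}

{\it The trace.} Call a marker isolated if its distance in the periodic box from every other marker is at least $1/2$. Let $\Lambda(x)$ be the maximum of $|\nabla V|$ on the unit ball about $x$. From
\[
\nabla V(x')=\int\nabla\phi(x'-x+r)\otimes[u(x-r)-u(x)]\,dr
\]
one finds $\|\Lambda\|\le C\delta$. By Markov's inequality, $\int_0^t\Lambda(\tau,X_\tau\alpha_j)\,d\tau\le\log(4/3)$ except with probability at most $CT$.

When this bound holds, Gronwall's inequality shows that $X_t$ maps the open ball of radius $3/4$ about $\alpha_j$ into the open unit ball about $x_j$. The latter contains no other probe or periodic image of one. All other $\alpha_i$ are thus at distance at least $3/4$ from $\alpha_j$. Rounding changes distances by at most $\sqrt d\,\rho<1/4$, so $\bar\alpha_j$ is isolated.

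Fix an integer $m\ge1$. Let $J$ be the set of $j\in\{1,\dots,n\}$ such that $j$ is not a multiple of $m$, $Z_j=Z_{j+1}=0$, and the markers $j-1$, $j$ and $j+1$ are isolated. Then
\[
\E(n-|J|)\le Cn(T/\rho+1/m).
\]
Let $\lambda$ be a sequence supported on $J$, with first and second differences $\lambda'$ and $\lambda''$. For $j\in J$ one has $\bar\alpha_{j\pm1}=\bar\alpha_j\pm\ee$, and therefore
\[
\sum_j\lambda_jk(\bar\alpha_j-x)=\sum_j\lambda''_jk_0(\bar\alpha_j-x).
\]
Only isolated markers contribute on the right. Equations (\ref{ingham}) and (\ref{cov}) give $\lambda\cdot\Sigma_Z\lambda\ge c\sigma^2t\,|\lambda''|^2$.

Since $\lambda$ vanishes at multiples of $m$, the Cauchy--Schwarz inequality and summation by parts give $|\lambda|^2\le m^2|\lambda'|^2\le m^2|\lambda||\lambda''|$. By the min-max principle, at least $|J|$ eigenvalues of $\Sigma_Z$ are no smaller than $c\sigma^2t/m^4$. Using $\sigma^2t=\theta\delta^2T$,
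\begin{equation}
a^2\,\E\,\mathrm{tr}\,(\Sigma_Z+a^2)^{-1}\le Cn\Big(\frac T\rho+\frac1m+\frac{m^4a^2}{\theta\delta^2T}\Big).
\label{trace}
\end{equation}

{\it The parameters.} By stationarity, $S(a)$ does not depend on $t$, so $t$ can be chosen separately for each $a$. For $a=y\theta\delta$ with $y\le1/8$, take
\[
T=\theta y^{3/2},\qquad\rho=\theta y^{5/4},\qquad m=\lceil y^{-1/10}\rceil .
\]
Then $T/\rho=y^{1/4}$, $\zeta/a\le Cy^{1/4}$ and $a^2/(\theta\delta^2T)=y^{1/2}$. By Eqs.~(\ref{zeta})--(\ref{trace}), every term in Eq.~(\ref{compare}) is at most $Cny^{1/10}$. This is Eq.~(\ref{summable}) with $a_*=\theta\delta$. The symbols determine each $Y_j$ to within $2\ell$, so Eq.~(\ref{lower}) proves Eq.~(\ref{key}).

\subsection{Turbulence}
\label{turb}

The entropy density can now be bounded from both sides. The controlling quantity is the number of slices spanned by a velocity increment,
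\[
\kappa=\delta/(\epsilon u').
\]
Write $\bar h$ for the average of $h$ over the offset $o$. Write $h_2(v)$ for the entropy density of the binary record that tells whether $U\ge vu'$.

{\it Theorem.} Every flow whose stirring obeys Eq.~(\ref{noise}) satisfies, for every offset,
\begin{equation}
\Big(1-\frac2N\Big)\log(\theta\kappa)-C\le h\le\log(1+\kappa)+C .
\label{fine}
\end{equation}
If $\kappa\le1$, then
\begin{equation}
c\,\theta\kappa\le\bar h\le C\kappa\log(e/\kappa).
\label{coarse}
\end{equation}
If $\delta\le u'$, Eq.~(\ref{coarse}) also holds for $\int h_2(v)\,dv$ in place of $\bar h$, with $\kappa=\delta/u'$.

The lower bound in Eq.~(\ref{fine}) is Eq.~(\ref{key}). For the upper bounds, encode $s_0$ and the differences $s_j-s_{j-1}$. Equation (\ref{g}) and concavity give
\[
h\le g\big(\E|s_0|/N+\E|s_1-s_0|\big).
\]
Since $u$ has zero mean, $2u'^2$ is the average of $\|u(\cdot+r)-u\|^2$ over $r$. Hence $u'\le CN\delta$ and $\E|s_0|\le2/\epsilon\le CN\kappa$. Also $\E|s_1-s_0|\le\kappa+1$, and its average over $o$ is at most $\kappa$ by Eq.~(\ref{dither}). Thus $h\le g(C\kappa+1)$ and $\bar h\le g(C\kappa)$, as claimed.

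For the lower bound in Eq.~(\ref{coarse}), choose $\ell_0=c\theta\delta\le\delta$ so that Eq.~(\ref{key}) gives at least $1/2$ nat per symbol for all widths up to $\ell_0$. Put $m=\lceil\epsilon u'/\ell_0\rceil$. The $m$ records with offsets $o+i/m$, $0\le i<m$, together determine a record with slices of width $\epsilon u'/m$. Subadditivity gives $m\bar h\ge1/2$, and so $\bar h\ge c\theta\kappa$. In the same way, the binary records at thresholds spaced by $\ell_0$ determine a record of width $\ell_0$. Averaging over their offset gives $\int h_2\,dv\ge\ell_0/(2u')$.

For the binary upper bound, let $p(v)$ be the probability that two neighboring symbols differ. They can differ only if $vu'$ lies between the two velocities. Hence $\int p\,dv\le\kappa$ and, by the Cauchy--Schwarz inequality, $\int|v|p\,dv\le2\kappa$. The entropy of a change of symbol is at most $p\log(1/b)+b$ for any $b>0$. With $b=\kappa/(1+v^2)$ and $\log(1+v^2)\le|v|$, its integral is at most $C\kappa\log(e/\kappa)$. By Chebyshev's inequality the first symbol contributes at most $C/N\le C\kappa$. This completes the proof.

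{\it Dependence on the Reynolds number.} Let $P$ be the mean dissipation rate $\nu\|\nabla u\|^2$, or any upper bound for it, such as the injected power. The dissipation length and, up to a numerical factor, the Taylor--Reynolds number are
\[
\eta=(\nu^3/P)^{1/4},\qquad Re_\lambda=u'^2/\sqrt{\nu P}.
\]
One may always take $\delta=\Delta\sqrt{P/\nu}$. Then
\begin{equation}
\kappa=\frac{\Delta/\eta}{\epsilon\sqrt{Re_\lambda}},\qquad
\gamma\delta^2=P\frac{\Delta^2}{\eta^2}+P+F\delta+A^2 .
\label{kappa}
\end{equation}
Suppose that, for some fixed $Q\ge1$ and $0<\mu\le1$,
\begin{equation}
\frac1Q\le\frac\Delta\eta\le Q,\quad A^2+F\delta\le QP,\quad\sigma^2\ge\mu P .
\label{hyp}
\end{equation}
For $f=0$ and $P=P_W$, these conditions involve only the stirring, the viscosity and the probe spacing. They imply $\theta\ge c\mu$, where constants may now depend on $Q$.

The theorem then gives the main result. For $1\le\kappa\le e^N$,
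\begin{equation}
\log\mu-C\le h+\tfrac12\log Re_\lambda-\log(1/\epsilon)\le C .
\label{main}
\end{equation}
The restriction $\kappa\le e^N$ only serves to absorb the term $2/N$ in Eq.~(\ref{fine}). This is Eq.~(\ref{law}), with an error that is uniform in $Re_\lambda$, $\epsilon$ and $N$. For $\kappa\le1$,
\begin{equation}
\frac{c\mu}{\epsilon\sqrt{Re_\lambda}}\le\bar h\le\frac{C\log(2+\epsilon\sqrt{Re_\lambda})}{\epsilon\sqrt{Re_\lambda}} .
\label{tail}
\end{equation}
The logarithmic law therefore ends at $Re_\lambda\sim\epsilon^{-2}$ and is followed by a power law with exponent $-1/2$. Binary records, integrated over the threshold, follow the same power law.

These conditions can be met at arbitrarily large $Re_\lambda$. Take $f=0$, $P=P_W$ and
\begin{equation}
R(q)=P_*^{1/2}\big[w^{d/2}R_1(qw)+\mu_*^{1/2}\Delta^{d/2}R_2(q\Delta)\big].
\label{example}
\end{equation}
Here $R_1,R_2\ge0$ are fixed smooth functions of compact support, with $R_1(2\pi)>0$ and $R_2>0$ on $[26,52]$. This describes large-scale stirring together with a background noise of any strength $0<\mu_*\le1$. Both $P$ and $A^2$ are of order $P_*$, and $\mu$ is of order $\mu_*$. With $\nu$, $P_*$ and $\Delta$ fixed, Eq.~(\ref{hyp}) holds uniformly as $w\to\infty$.

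That $Re_\lambda$ diverges follows from a stochastic version of the bound of Doering and Foias \cite{doering}. Let $z$ be the spatial mean of $u_1\cos(q_0\cdot x)$, where $q_0$ has length $2\pi/w$ and points along the second axis. Its noise has variance $P_0=R(2\pi/w)^2/(2w^d)$ per unit time. Its drift has mean absolute value at most $C(u'^2/w+\nu u'/w^2)$. Apply It\^o's formula to $(z^2+u'^2)^{1/2}$. The first derivative is at most $1$ in magnitude, and by Jensen's inequality the second has mean at least $2^{-3/2}/u'$. Stationarity then requires
\begin{equation}
P_0\le C(u'^3/w+\nu u'^2/w^2).
\label{df}
\end{equation}
In Eq.~(\ref{example}) one has $P_0\ge cP$. Hence $Re_\lambda\ge cN^{2/3}$, with constants that depend on $R_1$ and $R_2$.

A second example is the stirring $R\propto q^{-d/2}$ used in the renormalization group theory of turbulence \cite{dm}, cut off smoothly between $52/\Delta$ and $104/\Delta$. Here $\mu$ and $P_0/P$ are of order $1/\log N$, and Eq.~(\ref{df}) gives $Re_\lambda\ge c(N/\log N)^{2/3}$. Equation (\ref{law}) then holds with an error $O(\log\log Re_\lambda)$.

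The experiments were reported in terms of $Re=u'w/\nu$. With the dissipation coefficient $\beta=Pw/u'^3$, one has $Re_\lambda^2=Re/\beta$. The slope of $h$ against $\log Re$ is thus $-1/4$ when $\beta$ is of order one, and $-1/2$ when $\beta$ is of order $1/Re$. In terms of $Re_\lambda$, it does not depend on the dimension or on the type of cascade.

{\it Other ways of sampling.} Let $f=0$, $A^2\le QP$ and $\sigma^2\ge\mu P$, but allow any $\Delta\ge\eta$. Suppose the flow obeys Kolmogorov's upper bound on increments, so that $\delta=Q(P\Delta)^{1/3}$ is allowed. Again $\theta\ge c\mu$, and for $1\le\kappa\le e^N$,
\[
h=\tfrac13\log(P\Delta/u'^3)+\log(1/\epsilon)+O(1+|\log\mu|).
\]
Under this additional assumption, the slope $1/3$ of Ref.~\cite{granero} is obtained without a Gaussian model.

Finally, let $N$ and the shape of the stirring be fixed while $\nu\to0$, with $f=0$, $P=P_W$ and $\sigma^2\ge\mu P$. For $Re\ge N$, Eq.~(\ref{euler}) and $h\le H(s_0)\le g(2/\epsilon)$ give
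\begin{equation}
\log(\mu\beta/N)-C\le h-\log(1/\epsilon)\le C .
\label{fixed}
\end{equation}
Anomalous dissipation, which is expected in three dimensions \cite{frisch}, keeps $\beta$ above a positive constant. The total decrease of $h$ over all such $Re$ is then bounded, however fine the partition. The extension to three dimensions proposed in Ref.~\cite{cg} thus holds for these flows when the probe follows the dissipation scale. At fixed $\Delta/w$, an unlimited logarithmic range is incompatible with anomalous dissipation.

{\it Limitations.} Some assumption like Eq.~(\ref{noise}) is necessary. With $W=0$ and $f=\nu|q_0|^2u$, the laminar flow $u\propto\ee\sin(q_0\cdot x)$ is stationary at any $Re$. Its record is constant, so $h\le g(2/\epsilon)/N$, and Eq.~(\ref{law}) fails. Whether a chaotic cascade can replace the background noise is not settled here.

The constants have not been optimized, and the $O(1)$ term is not shown to converge. For coarse partitions the lower bound needs an average over the dividers, and a logarithmic gap remains. No fit to the soap film data is claimed. Those data were displayed mainly for $\epsilon=1$ and for binary records. For such partitions Eq.~(\ref{tail}) suggests that the observed logarithm is part of a crossover.

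\section{Conclusion}

The logarithmic decrease of the spatial entropy density follows from the Navier--Stokes equations with an arbitrarily weak, fixed background noise. For probes at the dissipation scale, the slope against $\log Re_\lambda$ is $-1/2$ in both two and three dimensions. The law gives way to a power law at $Re_\lambda\sim\epsilon^{-2}$.

The upper bound used only the correlation between neighboring samples. The lower bound shows that all further correlations, of any order and range, save at most $\log(1/\mu)+C$ nats per symbol. This holds however wide the inertial range becomes. Any correction to the slope from intermittency must fit within that margin, so the limit of vanishing noise is the natural next case to study.

\end{document}
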